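\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\kw}[1]{\textbf{#1}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\dbeg}{\mathit{beg}}
\newcommand{\dend}{\mathit{end}}
\newcommand{\nil}{\langle\,\rangle}
\newcommand{\hrl}{\noindent\rule{\textwidth}{0.5pt}}

\title{First come, first served for two extra bits:\\
the space complexity of fair mutual exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutual exclusion among $n$ processes that communicate by reads and writes
needs $n$ shared bits, and $n$ bits are enough if processes may starve.
The smallest known algorithms that serve processes in order of arrival use
$4n$ bits. We show that $n+2$ atomic multi-writer bits suffice. This
determines the space complexity of first-come-first-served mutual exclusion,
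and of starvation-free mutual exclusion, to within two bits.

The flag with which a process announces itself also serves as a wire over
which it exchanges messages with the others, so the queue can be kept in
private memory. The difficulty is that a flag being used in this way may be
missed by a newcomer. We show that the order of arrival can nevertheless be
recovered from the incomplete observations.

The earlier algorithms use only single-writer, non-atomic bits. In that model
we reduce the number of bits per process from four to three. Single-writer
algorithms need at least $2n-1$ bits, so multiple writers are essential to the
main result.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine how much shared memory it takes to grant
a lock in order of arrival when the only operations are reads and writes.
For Dijkstra's original problem \cite{Dij65}, which asks only for mutual
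exclusion and freedom from deadlock, the answer is known exactly: $n$ processes
need $n$ bits \cite{BL93}, and one bit per process suffices \cite{BL93,Lam86a}.
The one-bit algorithm can overtake a waiting process indefinitely. The question
is how much it costs to prevent that.

\paragraph{Fairness and space}
Lamport's bakery algorithm \cite{Lam74} introduced the first-come-first-served
(FCFS) property. A process announces itself in a bounded piece of code, the
\emph{doorway}, and cannot be overtaken by any process that arrives after its
doorway is complete. The bakery algorithm uses unbounded registers. Lycklama
and Hadzilacos \cite{LH91} achieved FCFS with five bits per process, and later
algorithms use four \cite{Ara13,Hes13,Hes15}. To our knowledge, $4n$ has
remained the best upper bound, even for atomic multi-writer bits, against the
lower bound of $n$. We close this gap up to an additive constant, and narrow it
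for the weaker bits used by the earlier algorithms.
\begin{center}
\begin{tabular}{lccl}
\hline
Shared bits & Lower bound & Previous upper bound & This paper\\
\hline
atomic, multi-writer & $n$ \cite{BL93} & $4n$ & $n+2$ (Theorem~\ref{T-main})\\
safe, single-writer & $2n-1$ (Theorem~\ref{T-lower}) & $4n$ & $3n$ (Theorem~\ref{T-three})\\
\hline
\end{tabular}
\end{center}

\paragraph{Flags as wires}
Each process has one flag, which it raises on arrival. Another process
\emph{pings} it by lowering that flag and waiting for the owner to raise it
again. Pings make two processes take steps in strict alternation, and one
further bit then carries messages of any length between them. A distinguished
process can therefore collect the observations of the newcomers, keep the queue
privately, and pass it on before entering its critical section.

\paragraph{Hidden processes}
While its flag is lowered, a process is invisible to newcomers, and it may
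stay in that state for arbitrarily long. If processes are hidden one at a time,
we can still recover their order of arrival, using only what each saw of the
processes hidden after it. When the lock is idle, however, there is no
distinguished process, and several contenders may ping concurrently. We confine
their pings to a group of processes that can safely be served before all
others.

\paragraph{Overview of paper}
Section~\ref{S-model} defines FCFS locks and proves the lemma used to recover
the order of arrival. Section~\ref{S-alg} gives the algorithm with $n+2$ bits,
and Section~\ref{S-proof} proves it correct. Section~\ref{S-sw} treats
single-writer bits. Section~\ref{S-related} discusses earlier algorithms and
the techniques taken from them.

\section{First-come-first-served locks}\label{S-model}

\subsection{Passages and shared bits}

There are $n\ge2$ deterministic asynchronous processes, numbered $1,\dots,n$.
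Each cycles through a \emph{remainder}, an \emph{entry}, a \emph{critical} and
an \emph{exit} section. One execution of the last three is a \emph{passage}.
A process does not access shared memory in its remainder section and may stay
there forever. An execution is \emph{fair} if every process outside its
remainder section keeps taking steps and every critical section ends.

The entry section starts with a doorway. We write $\dbeg(p)$ and $\dend(p)$ for
the times at which the doorway of passage $p$ begins and ends, and say that
$p$ \emph{precedes} $q$ if $\dend(p)<\dbeg(q)$. An \emph{FCFS lock} is an
algorithm with the following properties.
\begin{enumerate}
\item \emph{Mutual exclusion.} No two passages are in their critical sections
at the same time.
\item \emph{FCFS.} If $p$ precedes $q$, then $q$ does not enter its critical
section before $p$.
\item \emph{Starvation freedom.} In a fair execution, every passage enters its
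critical section.
\item \emph{Bounded doorway and exit.} A process completes each of these in a
number of its own steps bounded by a function of $n$.
\end{enumerate}
Every finite execution extends to a fair one, so in proving an algorithm
correct we consider only fair executions.

Until Section~\ref{S-sw}, a step is an atomic read or write of one shared bit,
and any process may write any bit. As usual, private memory is not counted.
We use the following lower bound.

\begin{theorem}[Burns and Lynch \cite{BL93}]\label{T-BL}
Every deadlock-free mutual exclusion algorithm for $n\ge2$ processes that uses
only atomic read/write registers has at least $n$ shared registers, even if
they are multi-writer and of unbounded size.
\end{theorem}

\subsection{Recovering precedence}

A list of passages \emph{respects precedence} if $p$ is listed before $q$
whenever both occur in it and $p$ precedes $q$. Let
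$L=\langle p_1,\dots,p_m\rangle$ be a list in which each $p_k$ comes with a set
$B_k$, thought of as the passages it saw. Define $\pr{sort}(L)$ as follows.
Start with the empty list and, for $k=m,m-1,\dots,1$, insert $p_k$ immediately
before the first entry that is not in $B_k$, or at the end if there is no such
entry. The procedure never asks whether $p_k$ saw $p_l$ for $l<k$.

\begin{lemma}[reverse-insertion]\label{L-sort}
The list $\pr{sort}(L)$ respects precedence provided that, for all $k<l$,
\begin{align}
p_k \text{ precedes } p_l &\implies p_l\notin B_k, \label{E-a}\\
p_l\notin B_k &\implies \dbeg(p_k)<\dbeg(p_l). \label{E-b}
\end{align}
\end{lemma}

\begin{proof}
Assume that the list respects precedence just before $p_k$ is inserted.
By (\ref{E-a}), every entry that $p_k$ precedes is outside $B_k$, and so ends up
after $p_k$. Now let $v$ be an entry that precedes $p_k$. If $p_k$ is inserted at
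the end, it is after $v$. Otherwise it is inserted immediately before some
$u\notin B_k$, and by (\ref{E-b})
\[
\dend(v)<\dbeg(p_k)<\dbeg(u).
\]
Hence $v$ precedes $u$, so $v$ is listed before $u$ and therefore before $p_k$.
\end{proof}

\section{A lock with $n+2$ bits}\label{S-alg}

The shared bits are the flags $f[1],\dots,f[n]$, a bit $t$ which records that
the lock is taken, and a data bit $d$. All are initially $0$, and all other
variables are private. A flag is \emph{up} if it is $1$. A \emph{scan} reads a
set of flags one at a time. The command $\kw{await}\ b$ re-evaluates $b$ until
it holds, and conditions are evaluated from left to right. Where no confusion
can arise, we identify a passage with the number of its process.

\begin{figure}[t]
\hrl

\small
\begin{tabular}{@{}ll}
$\pr{ping}(j)$: & $f[j]:=0$; \kw{await} $f[j]=1$\\
$\pr{ping}^*(j)$: & $f[j]:=0$; \kw{repeat} \{\kw{if} $f[i]=0$ \kw{then} $f[i]:=1$\} \kw{until} $f[j]=1$\\[1ex]
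$\pr{fetch}(j)$: & $d:=0$; \kw{do} $n+2$ \kw{times} \{$\pr{ping}(j)$; read the next bit of $j$'s record from $d$\}\\
$\pr{report}()$: & \kw{for} each bit $b$ of $(B,e,a)$ \kw{do} \{\kw{await} $f[i]=0$; $d:=b$; $f[i]:=1$\}\\[1ex]
$\pr{send}()$: & \kw{for} each bit $b$ of $\pr{code}(Q)$ \kw{do} \{$d:=b$; $\pr{ping}(\pr{head}(Q))$\}\\
$\pr{receive}()$: & \kw{do} $M$ \kw{times} \{\kw{await} $f[i]=0$; read the next bit of a code from $d$; $f[i]:=1$\}\\
 & $Q:=$ the list so encoded; \kw{await} $d=0$\\[1ex]
$\pr{gather}()$: & \kw{for} each $j$ in $L$ \kw{do} $\pr{fetch}(j)$\\
 & \kw{loop}\\
 & \quad $d:=0$; scan the flags of all processes other than $i$ and those in $Q$ or $L$\\
 & \quad \kw{if} none was up \kw{then} \kw{return}\\
 & \quad append to $L$ the least $j$ whose flag was up; $\pr{fetch}(j)$
\end{tabular}

\hrl
\caption{Communication subroutines for process $i$}\label{F-sub}
\end{figure}

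\begin{figure}[t]
\hrl

\small
\begin{tabular}{@{}rl@{\quad}l}
1 & $f[i]:=1$; $B:=\{i\}$; $a:=\pr{false}$; $Q:=\nil$; $L:=\nil$ & \emph{doorway: 1--3}\\
2 & \kw{repeat} scan the flags outside $B$, adding to $B$ those that are up\\
  & \kw{until} a scan adds nothing\\
3 & $e:=(d=0)$\\[1ex]
4 & \kw{if} $e$ \kw{and} $i=\min B$ \kw{then} & \emph{election}\\
5 & \quad \kw{repeat} $a:=(t=0)$ \kw{until} $a$ \kw{or} $f[i]=0$\\
6 & \kw{if} $a$ \kw{then}\\
7 & \quad $d:=1$\\
8 & \quad \kw{for} each $j\in B\setminus\{i\}$ \kw{do} $\pr{ping}(j)$\\
9 & \kw{if} $a$ \kw{and} $t=0$ \kw{then}\\
10 & \quad $t:=1$\\
11 & \quad \kw{for} $j:=1$ \kw{to} $i-1$ \kw{do} \kw{if} $f[j]=1$ \kw{then} \{append $j$ to $L$; $\pr{ping}^*(j)$\}\\
12 & \quad $\pr{gather}()$; $Q:=\pr{first}(L)$\\
13 & \quad \kw{if} $\pr{head}(Q)\ne i$ \kw{then} \{$\pr{send}()$; $d:=0$; $\pr{receive}()$\}\\
14 & \kw{else}\\
15 & \quad \kw{loop} \{\kw{await} $f[i]=0$; \kw{if} $d=0$ \kw{then} \kw{break}; $f[i]:=1$\}\\
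16 & \quad $\pr{report}()$; $\pr{receive}()$\\[1ex]
17 & $f[i]:=0$; $Q:=\pr{tail}(Q)$; $L:=\nil$ & \emph{service}\\
18 & $\pr{gather}()$; append $\pr{sort}(L)$ to $Q$\\
19 & \kw{if} $Q\ne\nil$ \kw{then} $\pr{send}()$\\
20 & critical section\\
21 & \kw{if} $Q\ne\nil$ \kw{then} $d:=0$ \kw{else} $t:=0$ & \emph{exit}
\end{tabular}

\hrl
\caption{A passage of process $i$ through the lock with $n+2$ bits}\label{F-main}
\end{figure}

\subsection{Messages}

Figure~\ref{F-sub} gives the subroutines. The variant $\pr{ping}^*$ answers
incoming pings while it waits, and we use the word ``ping'' for both variants.

There are two kinds of message. The \emph{record} of a passage consists of its
\emph{view} $B\subseteq\{1,\dots,n\}$ and two Booleans $e$ and $a$, which makes
$n+2$ bits. It is transferred by $\pr{fetch}$ and $\pr{report}$. The
\emph{queue} $Q$ is a list of distinct process numbers, and is transferred by
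$\pr{send}$ and $\pr{receive}$. We fix an encoding $\pr{code}(Q)$ of such lists
by strings of one length $M=O(n\log n)$, all of which end in~$1$. After the
transfer, the receiver waits for the sender to reset $d$.

\subsection{Election and service}

Figure~\ref{F-main} gives the algorithm. Lines 4--11 elect a leader when the
lock is idle. Their pings carry no data, which the target recognises on line 15
because $d=1$. The leader gathers the records of the processes present and
builds the first queue.

From then on, the process at the head of the queue lowers its flag, gathers any
newcomers, and sends the remaining queue to its successor. Only then does it
enter its critical section. Lowering the flag \emph{before} gathering ensures
that anyone who saw that flag is queued before it can be raised again.

On line 18, $\pr{sort}$ uses the fetched views. The function $\pr{first}$ on
line 12 uses the fetched records together with the caller's own. Let $G$ be the
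union of the views in those records in which $a$ is true. Then $\pr{first}(L)$
is the concatenation of
\begin{enumerate}
\item the members of $G$ for which $e$ is true, in order of increasing $|B|$;
\item the other members of $G$; and
\item $\pr{sort}(L')$, where $L'$ is $L$ with the members of $G$ deleted.
\end{enumerate}
Ties in the first two parts are broken by process number.

\section{Properties of epochs}\label{S-proof}

Fix a fair execution of the algorithm. We write $B_p$ and $e_p$ for the view
and the bit $e$ of passage $p$. A scan in $\pr{gather}$ is said to \emph{begin}
immediately after the write $d:=0$ before it.

A moment is \emph{quiet} if it is the initial moment, or if all of the
following hold: $d$ and all flags are $0$; $t=1$; and exactly one passage is in
progress, which is beginning a scan that will find no flag up and will then
execute its critical section and write $t:=0$. We call that passage
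\emph{outgoing}.

We analyse the \emph{epoch} that starts at a given quiet moment, and show that
it either lasts forever or ends at another quiet moment. Passages that start
after the given moment are \emph{new}. We assume that there is at least one, as
otherwise there is nothing more to prove.

\subsection{The opening}

The \emph{opening} of the epoch lasts until some new passage completes line 11.
During the opening, flags are lowered only by the pings on lines 8 and 11, and
each of these follows a write $d:=1$ on line 7. The outgoing passage does not
write $d$, and a new passage can reset $d$ only after completing line 11 or
leaving the loop on line 15. To leave that loop it must find its flag lowered and
then $d=0$. Hence no new passage leaves line 15 during the opening, and each
process has at most one new passage in it.

Let $h$ be the time of the first write on line 7 in the epoch, with $h=\infty$
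if there is none. We have the following facts.
\begin{description}
\item[(O1)] From the quiet moment until $h$, no flag is lowered, and a flag is up
exactly when its process has started a new passage.
\item[(O2)] If a new passage $p$ finishes its doorway during the opening, then
$e_p$ is true exactly when $\dend(p)<h$.
\item[(O3)] A ping issued in the opening is aimed at a passage that has executed
line 1. It returns only after the target has raised its flag again, either on
line 15 or within line 11.
\end{description}
A \emph{contender} is a passage that sets $a$ to true during the opening.
By line 4 and (O2), every contender $c$ has $\dend(c)<h$ and $c=\min B_c$.

\begin{lemma}[contenders-see-upwards]\label{L-cont}
There is a contender. If $c<c'$ are contenders, then $c'\in B_c$.
\end{lemma}

\begin{proof}
If there is no contender, then the opening lasts forever, $h=\infty$, and $t$ is
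eventually always $0$. The new passage with the least process number passes the
test on line 4, by (O1) and (O2). Its flag is never lowered, so it eventually
reads $t=0$ on line 5, a contradiction.

Since $c'=\min B_{c'}$, we have $c\notin B_{c'}$. So $c'$ read $f[c]=0$ before
$h$, and $\dbeg(c')<\dbeg(c)$ by (O1). The scans of $c$ also take place
before $h$, so they find $f[c']$ up.
\end{proof}

The \emph{leader} $\ell$ is the contender with the greatest process number.

\begin{lemma}[unique-leader]\label{L-leader}
During the opening, no passage other than $\ell$ executes line 10. If $\ell$
completes line 8, then it executes line 10.
\end{lemma}

\begin{proof}
By Lemma~\ref{L-cont}, every other contender pings $\ell$ on line 8. By (O3),
none of them reaches line 9 until $\ell$ is on line 11 or 15. The leader read
$t=0$ on line 5, so the outgoing passage has finished, and $t$ is still $0$
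when $\ell$ tests it on line 9. Thus $\ell$ sets $t:=1$ before it answers any
ping, and every other contender finds $t=1$ on line 9.
\end{proof}

Call a passage \emph{passive} if its flag is up and it is either at the
\kw{await} on line 15, or on its way there from line 1 with $a$ false. As long as
$t=1$, a passive passage writes nothing until it is pinged. Once pinged, it
finishes its doorway if necessary and arrives at line 15.

\begin{lemma}[opening-ends]\label{L-open}
The opening is finite. When it ends, $t=1$, every ping has returned, the flag of
$\ell$ is up, and every other new passage that has started is passive.
\end{lemma}

\begin{proof}
Suppose that the opening lasts forever. Only finitely many pings are issued, so
each flag is lowered finitely often. Say that a passage \emph{settles} if it
eventually remains in the loop on line 15, or in one call of $\pr{ping}^*$.
The flag of such a passage is eventually always up, so every ping aimed at it
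returns.

A non-contender that is pinged settles on line 15: its doorway is bounded, and
its lowered flag releases it from line 5. On line 8, a contender pings only
greater process numbers. Hence $\ell$ pings only non-contenders there, and it
reaches line 11 by Lemma~\ref{L-leader}. As it never completes that line, it
settles in a call of $\pr{ping}^*$. By downward induction on the process number,
every other contender completes line 8 and settles on line 15. But then the
target of the leader's last call of $\pr{ping}^*$ settles, and that call returns.
This is a contradiction, so the opening is finite.

All contenders read $t=0$ before $\ell$ executes line 10. Let $c$ be the least
contender. If $c=\ell$, then only $\ell$ has pinged, and all its pings have
returned. Suppose that $c<\ell$. No contender pings $c$ on line 8, so $\ell$ finds
$f[c]$ up on line 11 and pings $c$. By (O3), that ping returns only after $c$ has
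reached line 15, when all the pings of $c$ have returned. By
Lemma~\ref{L-cont}, these include a ping to every contender other than $c$
and $\ell$, so those contenders have also reached line 15.

In either case, all pings have returned when $\ell$ completes line 11, and so
the flags of all started new passages are up. Only its owner raises a flag.
Hence no passage is between reading its own flag as $0$ and raising it. Every
such passage other than $\ell$ is therefore passive.
\end{proof}

\subsection{The holder}

After the opening we call one passage the \emph{holder}. Initially this
is $\ell$. The explicit write $d:=0$ on line 13 or line 21 passes the role to
$\pr{head}(Q)$. A passage becomes \emph{registered} when its record has been
fetched, and $\ell$ counts as registered from the end of the opening.

\begin{lemma}[single-holder]\label{L-holder}
From the end of the opening until $t$ is reset, every call of $\pr{fetch}$,
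$\pr{send}$ or $\pr{gather}$ is made by the holder and terminates, and every
message is transferred correctly. Whenever the holder is outside $\pr{fetch}$
and $\pr{send}$, the following hold.
\begin{description}
\item[(H1)] Every unregistered passage that has started is passive.
\item[(H2)] Apart from the holder, the unfinished registered passages are
exactly those listed in the holder's $Q$ or already fetched into its $L$.
\item[(H3)] Each passage in \textup{(H2)} has its flag up and is waiting at the
start of $\pr{receive}$, unless the holder has just sent it the queue. In that case
it is waiting at the end of $\pr{receive}$, and $d=1$.
\end{description}
\end{lemma}

\begin{proof}
The assertions hold initially by Lemma~\ref{L-open}, and we check that they are
preserved. A passage that starts later is passive, since $t=1$. Thus, apart from
writes on line 1, the only passages that write are the holder and the one it
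is pinging.

By (H1) and (H2), the target of $\pr{fetch}$ is passive and unregistered. The
first ping brings it to line 15, where it finds $d=0$ and calls $\pr{report}$.
The two processes then alternate: the holder lowers the flag, the target writes
one bit and raises the flag, and the holder reads that bit. This transfers the
record and leaves the target at the start of $\pr{receive}$ with its flag up.

The target of $\pr{send}$ is at the start of $\pr{receive}$, and the same
alternation transfers $Q$. The last bit sent is $1$, so the target then waits
until the holder writes $d:=0$ on line 13 or 21. That write either ends the old
holder's passage or takes it to the start of $\pr{receive}$ with its flag up.
Nobody writes $d$ again before the new holder has read it, so the new holder
proceeds to line 17.

Finally, each iteration of the loop in $\pr{gather}$ but the last adds a
different process to $L$, so the loop terminates.
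\end{proof}

\subsection{Batches}

The \emph{batch} of a call of $\pr{gather}$ is the set of passages registered by
that call. The first batch of an epoch also includes $\ell$.

\begin{lemma}[separate-batches]\label{L-batch}
Consider the last scan of a call of $\pr{gather}$.
\begin{enumerate}
\item Every passage that starts before this scan begins belongs to the batch of
the call or to an earlier batch.
\item No passage in a later batch precedes a passage in this batch.
\item If the call is on line 18 and $Q$ is empty at the end of that line, then
the scan begins at a quiet moment.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1) and (H2), a passage that has started but is unregistered has its flag up
throughout the scan, and that flag is one of those scanned. The last scan finds
no flag up, which proves (1).

Each member of the batch is $\ell$ or has reported, and so it finished its
doorway before the scan began. Together with (1), this proves (2).

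In case (3), both $Q$ and $L$ are empty during the scan. By (1) and (H2), the
holder is the only passage in progress when the scan begins. It lowered its
flag on line 17, and every finished passage left its flag lowered. The holder has
just written $d:=0$, and it will go on to lines 20 and 21, where it writes $t:=0$.
\end{proof}

In case (3) the epoch ends and the next one begins. By induction, the lemmas
above apply to every epoch of the execution. It remains to show that each batch
is put in a correct order.

\begin{lemma}[sequential-hiding]\label{L-hide}
Let $L=\langle p_1,\dots,p_m\rangle$ list members of one batch. Suppose that,
whenever $k<l$, passage $p_l$ is first pinged after $\dend(p_k)$. Then
$\pr{sort}(L)$ respects precedence.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{L-sort}. Let $k<l$, and let $j$ be the
process of $p_l$.

For (\ref{E-b}), suppose that $j\notin B_{p_k}$. Then $p_k$ read $f[j]=0$ in its
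doorway. The flag $f[j]$ is up from $\dbeg(p_l)$ until $p_l$ is first pinged,
which is after $\dend(p_k)$. So the read took place before $\dbeg(p_l)$, and
$\dbeg(p_k)<\dbeg(p_l)$.

For (\ref{E-a}), suppose that $p_k$ precedes $p_l$ and yet $j\in B_{p_k}$. Then
$p_k$ saw the flag of an earlier passage $u$ of process $j$, at a time when $u$
had not executed line 17. By Lemma~\ref{L-batch}(1), $p_k$ is registered no later
than the call of $\pr{gather}$ that $u$ makes on line 18. But $p_l$ starts after
$u$ has finished, so it is in a later batch than $p_k$, a contradiction.
\end{proof}

\begin{lemma}[later-batch-order]\label{L-later}
The list $\pr{sort}(L)$ computed on line 18 respects precedence.
\end{lemma}

\begin{proof}
Every passage pinged during the opening belongs to the first batch, by
Lemma~\ref{L-batch}(1). So each member of $L$ is first pinged when its record is
fetched. The records are fetched in the order of $L$, and a fetch returns only
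after its target has finished its doorway. Lemma~\ref{L-hide} applies.
\end{proof}

\begin{lemma}[first-batch-order]\label{L-first}
The list $\pr{first}(L)$ computed on line 12 enumerates the first batch and
respects precedence.
\end{lemma}

\begin{proof}
The set $G$ is the union of the views of the contenders. By (O1), its members
are new passages that started before $h$. They therefore belong to the first
batch, and since $\ell\in G$, the list enumerates that batch. Each member of $G$
is a contender or was pinged on line 8. By Lemma~\ref{L-open} and (O3), it
finished its doorway during the opening, so (O2) applies to it. Let $p$ and $q$
be members of the batch.

\emph{If $p\in G$ and $q\notin G$, then $q$ does not precede $p$.}
Choose a contender $c$ with $p\in B_c$. The last scan of $c$ on line 2 added
nothing, so $p$ started before that scan. The same scan read $f[q]=0$ before $h$,
so $q$ started after that read, by (O1). Hence $\dbeg(p)<\dbeg(q)$.

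\emph{If $p,q\in G$ and $e_p$ is false, then $p$ does not precede $q$.}
This holds because $\dbeg(q)<h<\dend(p)$.

\emph{If $p,q\in G$, both $e_p$ and $e_q$ are true, and $p$ precedes $q$, then
$|B_p|<|B_q|$.}
Both doorways end before $h$. By (O1), every flag seen by $p$ is still up
throughout the doorway of $q$, so $B_p\subseteq B_q$. Also
$q\in B_q\setminus B_p$.

\emph{The list $\pr{sort}(L')$ respects precedence.}
The members of $L'$ are outside $G$, so none is pinged on line 8. Each is first
pinged by $\ell$, on line 11 or in $\pr{gather}$, just after being appended
to $L$. The leader issues one ping at a time, and each returns only after its
target has finished its doorway. Lemma~\ref{L-hide} applies.

These four statements cover every pair of entries of $\pr{first}(L)$.
\end{proof}

\subsection{The space bound}

\begin{theorem}[two-extra-bits]\label{T-main}
For every $n\ge2$, there is an FCFS lock for $n$ processes that uses $n+2$
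atomic multi-writer bits, and there is none that uses fewer than $n$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{T-BL}. For the upper bound, consider
Figure~\ref{F-main}. Line 2 makes at most $n$ scans, so the doorway is bounded.
The exit section is a single write.

By Lemma~\ref{L-holder}, only the holder enters its critical section, and it
then remains the holder until its exit. The leader of the next epoch has to read
$t=0$, which is written in the exit section of the outgoing passage. This gives
mutual exclusion.

Every opening is finite, and every holder passes on its role or resets $t$
after finitely many steps. So while any passage is unregistered, there will be
a further call of $\pr{gather}$, and by Lemma~\ref{L-batch}(1) every passage is
eventually registered. Batches are appended to the queue, and the queue is served
from its head. Hence every passage enters its critical section.

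Batches are served in order, which is consistent with precedence by
Lemma~\ref{L-batch}(2). Within a batch, the order respects precedence by
Lemmas~\ref{L-later} and~\ref{L-first}. This gives FCFS.
\end{proof}

The same two bounds apply if only starvation freedom is required, because the
lower bound needs only freedom from deadlock. The algorithm keeps no private
state between passages, and a passage that runs alone takes $O(n)$ steps.

\section{Single-writer bits}\label{S-sw}

We now suppose that each bit is written only by its owner and is merely
\emph{safe} \cite{Lam86b}. Operations occupy finite intervals of time. A read
that overlaps no write to the same bit returns its current value, and any other
read may return either value. This is the model of \cite{LH91,Hes13,Hes15}.

\subsection{A lock with three bits per process}

In Figure~\ref{F-three}, process $i$ owns the bits $x_i$, $u_i[0]$ and $u_i[1]$,
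all initially $0$. It also has a private \emph{colour} $c$, initially $0$, which
alternates from one passage to the next.

The design follows Lycklama and Hadzilacos \cite{LH91}: a process waits for those
it saw in its doorway, and then runs the one-bit algorithm \cite{BL93,Lam86a}.
The two colour bits come from the four-bit algorithms \cite{Ara13,Hes15}.
Those algorithms use one bit to mark the doorway and another for the one-bit
algorithm, whereas here $x_i$ does both jobs. This is made possible by the
second disjunct on line 9, which makes competitors withdraw while a process is
waiting on line 12.

\begin{figure}[t]
\hrl

\small
\begin{tabular}{@{}rl@{\qquad}l}
1 & $x_i:=1$ & \emph{doorway: 1--3}\\
2 & $P:=\{(j,b) : j\ne i \text{ and } u_j[b]=1\}$\\
3 & $u_i[c]:=1$\\
4 & $x_i:=0$\\
5 & \kw{for} each $(j,b)\in P$ \kw{do} \kw{await} $u_j[b]=0$\\
6 & $x_i:=1$\\
7 & \kw{for} each $j\ne i$, in increasing order, \kw{do}\\
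8 & \quad \kw{while} $x_j=1$ \kw{do}\\
9 & \qquad \kw{if} $j<i$ \kw{or} ($u_j[0]=0$ \kw{and} $u_j[1]=0$) \kw{then}\\
10 & \qquad\quad $x_i:=0$; \kw{await} $x_j=0$; \kw{goto} 6\\
11 & $u_i[c]:=0$\\
12 & \kw{for} each $j\ne i$ \kw{do} \kw{await} $x_j=0$\\
13 & critical section\\
14 & $x_i:=0$; $c:=1-c$ & \emph{exit}
\end{tabular}

\hrl
\caption{A passage of process $i$ through the lock with three safe bits per process}
\label{F-three}
\end{figure}

In this subsection, line numbers refer to Figure~\ref{F-three}. A passage is a
\emph{winner} from the time it completes the loop on lines 7--10 until it starts
line 14.

\begin{lemma}[unique-winner]\label{L-winner}
There is at most one winner at any time.
\end{lemma}

\begin{proof}
Suppose that $p$ and $q$ are winners at the same time, and that the last write
of $p$ on line 6 ended no later than that of $q$. Then $x_p$ is $1$, and is not
being written, throughout the last execution of the loop by $q$. So $q$ cannot
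have read $x_p=0$ on line 8 in that execution, a contradiction.
\end{proof}

\begin{lemma}[no-overtaking]\label{L-over}
If $p$ precedes $q$, then $q$ does not enter its critical section before $p$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{L-winner}, $q$ becomes a winner before $p$ does. The
colour bit of $p$ is then $1$, and is not being written, from before $\dbeg(q)$
until $q$ becomes a winner. So $q$ records this bit on line 2 and cannot pass
line 5, a contradiction.
\end{proof}

\begin{lemma}[no-deadlock]\label{L-dead}
In a fair execution, if some passage is in its entry section, then some passage
later enters its critical section.
\end{lemma}

\begin{proof}
Suppose not. Eventually the set of passages in progress is fixed and non-empty,
all of them are in their entry sections beyond line 4, and no colour bit is
written again. From then on, a passage in progress has both colour bits $0$ only
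if it is a winner on line 12.

We first show that all writing stops. Otherwise, let $i$ be the least process
that writes $x_i$ infinitely often. It executes line 10 infinitely often for some
fixed $j$, which is either less than $i$ or a winner. In both cases $x_j$ is
eventually constant. Process $i$ keeps reading it as $1$ on line 8, so the constant
is $1$, and $i$ eventually waits forever on line 10. This is a contradiction.

Every passage in progress is therefore eventually stuck on line 5, in the loop
on lines 8--9, on line 10, or on line 12. One that is stuck on lines 8--9 waits
for a greater process $j$ that has $x_j=1$ and is not a winner. That process is
also stuck on lines 8--9. There can be no greatest such process, so there is none.
It follows that only a winner can have its bit $x$ set. By
Lemma~\ref{L-winner}, nobody is then stuck on line 12, so all the bits $x_j$ are $0$
and nobody is stuck on line 10. All passages in progress are thus stuck on line 5.

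Among them, let $q$ be one that finished line 2 earliest. It waits for a bit
$u_j[b]$ that remains $1$, so process $j$ has a stuck passage $p$ of colour $b$.
On line 2, $q$ read $u_j[b]=1$. For some passage $v$ of process $j$ with colour $b$,
that read ended after $v$ started line 3, and began before $v$ finished line 11, if it
ever did. In particular, $v$ finished line 2 before $q$ did, so $v\ne p$. Hence
$v$ is an earlier passage than $p$. The passage $v'$ that follows $v$ has colour
$1-b$, so it too is earlier than $p$, and it was completed.

Now $q$ finished line 1 before $v$ finished line 11, and $v$ subsequently read
$x_q=0$ on line 12. So $q$ had started line 4 by the end of that read. Thus $q$
precedes $v'$, and the completion of $v'$ contradicts Lemma~\ref{L-over}.
\end{proof}

\begin{theorem}[three-safe-bits]\label{T-three}
For every $n\ge2$, there is an FCFS lock that uses three single-writer safe bits
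per process.
\end{theorem}

\begin{proof}
The doorway and exit are bounded, and Lemmas~\ref{L-winner} and~\ref{L-over}
give mutual exclusion and FCFS. If a passage $p$ starved, then by
Lemma~\ref{L-over} only the finitely many passages that started before $\dend(p)$
could enter their critical sections. This would contradict Lemma~\ref{L-dead}.
\end{proof}

\subsection{A lower bound}

The next theorem shows that Theorem~\ref{T-main} depends on bits having several
writers. Its proof, in Appendix~\ref{S-app}, is a standard indistinguishability
argument, and we make no claim of novelty for it.

\begin{theorem}[single-writer-lower-bound]\label{T-lower}
In an FCFS lock for $n\ge2$ processes that uses only single-writer bits, atomic
or safe, every process owns a bit, and at most one process owns exactly one.
The lock therefore uses at least $2n-1$ bits.
\end{theorem}

\section{Related Work}\label{S-related}

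The closest earlier results are the five-bit algorithm of Lycklama and
Hadzilacos \cite{LH91} and the four-bit algorithms of Aravind \cite{Ara13} and
Hesselink \cite{Hes13,Hes15}. Szymanski \cite{Szy90} also proposed a four-bit
FCFS algorithm. Theorem~\ref{T-three} improves the count without strengthening
the bits, and reuses the structure of \cite{LH91,Ara13,Hes15} as described in
Section~\ref{S-sw}. Theorem~\ref{T-main} assumes stronger bits and has a different
structure, in that the order of the waiting processes is computed by one of them.
Taubenfeld's black-white bakery algorithm \cite{Tau04} also uses a multi-writer
bit, but it keeps a ticket of logarithmic size for every process. Anderson, Kim
and Herman \cite{AKH03} survey the earlier literature.

Starvation freedom alone has been achieved with fewer bits than FCFS. Lamport
\cite{Lam86a} uses three bits per process, and Peterson \cite{Pet83} uses four
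values per process. Bar-David's transformation, recently analysed by van
Glabbeek, Gorla and Spronck \cite{GGS26}, adds $n$ flags and a turn register to
any deadlock-free lock. Applied to the one-bit algorithm, it uses
$2n+\lceil\log_2 n\rceil$ bits. Theorem~\ref{T-main} asymptotically halves the
best of these counts while giving a stronger guarantee.

The idea of a controlling process that keeps the scheduling information
privately and hands it on through a small shared memory appears in the work of
Burns, Jackson, Lynch, Fischer and Peterson \cite{BJLFP82}. They assume a
read-modify-write variable, which makes it easy to choose the controller. With
reads and writes, that choice has to be made using the same flags that record the
order of arrival, which is the problem addressed by Lemmas~\ref{L-open}
and~\ref{L-first}. Repeating a scan until nothing changes is the double collect
familiar from snapshot algorithms \cite{AADGMS93}.

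Danek and Golab \cite{DG10} showed that FCFS costs nothing asymptotically when
cost is measured in remote memory references. Theorem~\ref{T-main} is a
counterpart of their result for space. Our algorithm does not attain their time
bound, since under contention it sends messages of $O(n\log n)$ bits one bit at
a time.

\section{Conclusion}

With atomic reads and writes, the least number of shared bits for an FCFS lock
is $n$, $n+1$ or $n+2$. Serving processes in order of arrival therefore costs at
most two bits more than avoiding deadlock, however many processes there are.
The order need not be stored in shared memory, because it can be reconstructed
from the views of the waiting processes, even though the act of collecting those
views disturbs them.

Two questions remain. We have not determined the exact additive constant. For
$n=2$, Peterson's three-bit algorithm \cite{Pet81} shows that it is at most one.
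For single-writer safe bits, the least number that suffices for every process is
now either two or three, and we do not know which.

\appendix
\section{Proof of the single-writer lower bound}\label{S-app}

\begin{proof}[Proof of Theorem~\ref{T-lower}]
It suffices to consider executions in which operations do not overlap.
A process that owned no bit could enter its critical section unobserved, after
which another process could enter too. So every process owns a bit.

Suppose that processes $i$ and $j$ own one bit each. We may take both bits to be
initially $0$. All other processes stay in their remainder sections.

Run $i$ alone until it is in its critical section, and call the resulting
configuration $C$. The bit of $i$ is $1$ in $C$. Otherwise $j$ could not
distinguish $C$ from the initial configuration, and would also enter.

From $C$, run $j$ alone forever. It never enters its critical section. Let $D$ be
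the configuration at the end of its doorway. From $D$ onwards, the bit of $j$ is
always $1$. For if it were $0$ at some point, then $i$ could not distinguish that
point from $C$. Running alone, $i$ would exit, start a new passage and enter again,
overtaking $j$.

From $D$, let $i$ run alone through its bounded exit section, reaching $E$.
Running alone, $j$ enters its critical section from $E$ but not from $D$. So the
bit of $i$ is $0$ in $E$.

From $E$, let $i$ start a new passage and run alone forever. By FCFS, it never
enters. Let $F$ be the configuration at the end of its doorway. From $F$ onwards,
the bit of $i$ is always $1$. For if it were $0$ at some point, then $j$ could not
distinguish that point from $E$. Running alone, $j$ would enter, exit, start a new
passage and enter again, overtaking $i$.

Finally, from $F$, let $i$ and $j$ take steps alternately. Both bits stay at $1$,
so $i$ behaves as in its solo run from $F$, and $j$ as in its solo run from $D$.
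Neither enters its critical section in this fair execution, which contradicts
starvation freedom.
\end{proof}

\end{document}
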